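\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Hs}{\mathcal H^s}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathscr A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
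\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp range of well-posedness]{Fully fractional Schr\"odinger
equations with memory: the sharp range of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all powers $p>1$ and couplings $\mu\in\C\setminus\{0\}$ for which
the equation $(\partial_t-i\Delta_x)^su=\mu|u|^{p-1}u$, $0<s<1$, with prescribed
past, is locally well-posed in the history space of Garofalo and Staffilani.
This happens if and only if
\[
p\le p_*(s)=1+\frac{4s}{d+2-2s}
\qquad\text{or}\qquad
|\arg\mu|\ge\frac{\pi s}2+\arcsin\frac{p-1}{p+1}.
\]
Under the second condition the solutions are global and scatter, however large
$p$ and the history may be. When both conditions fail, we construct a history
with a continuum of solutions. At the critical power $p_*(s)$ we prove global
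well-posedness and scattering, with no smallness assumption, whenever
$|\arg\mu|>\pi s/2$. This includes the defocusing equation for all $s$ and $d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge1$, $0<s<1$, $\mathcal L=\partial_t-i\Delta_x$ and $S(t)=e^{it\Delta}$.
Given $p>1$ and $\mu\in\C\setminus\{0\}$, we write $N(u)=|u|^{p-1}u$ and consider
the problem
\begin{equation}\label{cp}
\begin{cases}
\mathcal L^su=\mu N(u),&x\in\Rd,\ t>0,\\
u=u_0,&x\in\Rd,\ t\le0.
\end{cases}
\end{equation}
Garofalo and Staffilani \cite{GS} introduced a Hilbert space $\Hs$ of histories
for \eqref{cp}. Using their half-space estimates \cite{GS0}, they proved in
\cite[Theorem~A(i)]{GS} that \eqref{cp} is locally well-posed in $\Hs$ for
\[
1<p\le p_*(s)=1+\frac{4s}{d+2-2s}.
\]
Their solutions are global for small histories when $p=p_*(s)$, and for all
histories when $s\le\frac12$, $p<p_*(s)$ and $\mu\in e^{i\pi s/2}\R$.

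The exponent $p_*(s)$ is the one for which scaling preserves the norm of $\Hs$,
so one might expect well-posedness to end there. We show that this depends on the
argument of $\mu$, and we find the exact range. We also remove the smallness
assumption at $p_*(s)$ for every $\mu$ outside a sector.

\subsection{The Volterra formulation}

We recall the setting of \cite{GS}. Let $a=1-2s$ and
$L^2_a=L^2(\Rd\times\R^+,z^adx\,dz)$. Let $\mathbb S_a(t)$ be the unitary group on
$L^2_a$ generated by $i(\Delta_x+\partial_{zz}+\frac az\partial_z)$ with the
Neumann condition. The Poisson lifting of a Schwartz history is
\begin{equation}\label{lift}
\mathcal P_su_0(\cdot,z)=\frac{e^{-i\pi s/2}z^{2s}}{4^s\Gamma(s)}
\int_0^\infty\sigma^{-1-s}e^{iz^2/(4\sigma)}S(\sigma)u_0(\cdot,-\sigma)\,d\sigma ,
\end{equation}
and $\Hs$ is the completion of such histories in the norm
$\|\mathcal P_su_0\|_{L^2_a}$. Put $\cR U_0(t)=(\mathbb S_a(t)U_0)|_{z=0}$. We call
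$b=\cR\mathcal P_su_0$ the \emph{free term} of $u_0$. In \cite[Section~9]{GS},
problem \eqref{cp} is formulated as
\begin{equation}\label{volt}
u=b+\mu\V N(u),\qquad
\V F(t)=\frac1{\Gamma(s)}\int_{-\infty}^t(t-\tau)^{s-1}S(t-\tau)F(\tau)\,d\tau .
\end{equation}
Here and below, functions on $Q_T=\Rd\times(0,T)$ are extended by zero.

\begin{definition}\label{D:sol}
A \emph{solution} on $(0,T)$, $T<\infty$, with history $u_0\in\Hs$ is a function
$u\in L^{p+1}(Q_T)$ which satisfies \eqref{volt} in $\mathscr D'(Q_T)$. A
\emph{global solution} is a solution on every $(0,T)$. Problem \eqref{cp} is
\emph{locally well-posed} if every point of $\Hs$ has a neighborhood on which, for
all small $T$, the solution on $(0,T)$ exists, is unique, and depends continuously
on the history in $L^{p+1}(Q_T)$.
\end{definition}

The definition makes sense for every $p>1$. Indeed, for $2\le r<\infty$ we have
$L^{r'}(\Rd)\subset H^{-d}$, so $\V$ is bounded from $L^{r'}(Q_T)$ to
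$L^1((0,T);H^{-d})$. For $p\le p_*(s)$ our solutions are exactly those of
\cite{GS}. For larger $p$ we do not impose the Strichartz-dual integrability of
$N(u)$ required in \cite[Definition~9.11]{GS}; see Remark~\ref{R:classes}.

With $c_s=-2^{1-2s}e^{-i\pi s/2}\Gamma(1-s)/\Gamma(s)$, the half-space evolution
attached to a solution is
\begin{equation}\label{bulk}
U(t)=\mathbb S_a(t)\Bigl[\mathcal P_su_0-ic_s\cR^*\bigl(\one_{(0,t)}\,\mu N(u)\bigr)\Bigr].
\end{equation}
We shall see that $U$ is continuous in $L^2_a$ and has boundary value $u$. A global
solution \emph{scatters} if $\mathbb S_a(-t)U(t)$ converges in $L^2_a$ as
$t\to\infty$.

\subsection{Main results}

Throughout, $\arg\mu\in(-\pi,\pi]$ and
\[
\alpha=\frac{\pi s}2,\qquad \omega_p=\arcsin\frac{p-1}{p+1}.
\]

\begin{thmA}
Let $d\ge1$, $0<s<1$, $p>1$ and $\mu\in\C\setminus\{0\}$. Problem \eqref{cp} is
locally well-posed in $\Hs$ if and only if
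\begin{equation}\label{range}
p\le p_*(s)\qquad\text{or}\qquad|\arg\mu|\ge\alpha+\omega_p .
\end{equation}
\end{thmA}

The sufficiency of the first condition is the theorem of \cite{GS}. The rest of
Theorem~A is contained in the next two results. We denote by $\E$ the space with
norm $\||\mathcal L|^{s/2}u\|_{L^2(\R^{d+1})}$. It embeds in all the boundary
Strichartz spaces of \cite{GS}; see Lemma~\ref{L:E}.

\begin{thmB}
Let $|\arg\mu|>\alpha$ and $p>1$.
\begin{enumerate}
\item[(i)] Every $u_0\in\Hs$ has a global solution. Every global solution scatters
and satisfies
\begin{equation}\label{bound}
\|u\|_{\E}^2+|\mu|\int_{Q_\infty}|u|^{p+1}\le C(s,\arg\mu)\,\|u_0\|_{\Hs}^2 .
\end{equation}
\item[(ii)] If \eqref{range} holds, the solution is unique on every interval
$(0,T)$, and $u_0\mapsto u$ is continuous from $\Hs$ to $\E\cap L^{p+1}(Q_\infty)$.
\item[(iii)] If $|\arg\mu|>\alpha+\omega_p$, any two global solutions satisfy
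\[
\|u-\tilde u\|_\E+\sup_{t\ge0}\|U(t)-\tilde U(t)\|_{L^2_a}
\le C(s,p,\arg\mu)\,\|u_0-\tilde u_0\|_{\Hs}.
\]
\end{enumerate}
\end{thmB}

\begin{thmC}
Let $p>p_*(s)$ and $|\arg\mu|<\alpha+\omega_p$. There are histories of arbitrarily
small norm in $\Hs$ which have a continuum of solutions on some interval $(0,T_0)$,
no two of which agree on any interval $(0,T)$. These solutions are bounded away
from $t=0$, in the sense that they belong to $L^\infty(\Rd\times(T,T_0))$ for all
$T>0$. They satisfy \cite[Definition~9.11]{GS} for every $p$ to which that
definition applies.
\end{thmC}

The mass $\|U(t)\|_{L^2_a}^2$ is conserved when $\mu\in e^{i\pi s/2}\R$. On this
line the results read as follows.

\begin{corD}
\begin{enumerate}
\item[(i)] Let $e^{-i\pi s/2}\mu<0$ (the defocusing case). If $s\le\frac12$, then
\eqref{cp} is globally well-posed in $\Hs$, with scattering, for every $p>1$. If
$s>\frac12$, the same holds for
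\[
1<p\le\max\Bigl\{p_*(s),\ \frac{1+\sin\pi s}{1-\sin\pi s}\Bigr\},
\]
and uniqueness fails for every larger $p$.
\item[(ii)] Let $e^{-i\pi s/2}\mu>0$ (the focusing case). For every $0<s<1$, all
solutions extend globally if $p<p_*(s)$, and uniqueness fails if $p>p_*(s)$.
\end{enumerate}
\end{corD}

\begin{remark}
Apart from Corollary~D(ii), we do not decide whether large solutions are global
when $|\arg\mu|\le\alpha$ and $p\le p_*(s)$. The limit $s\uparrow1$, treated in
\cite[Theorem~A(ii)]{GS}, is not considered here.
\end{remark}

\subsection{Outline of the proofs}

The quadratic form of $\V$ takes its values in the sector of half-angle $\alpha$.
The products $(u-v)\overline{(N(u)-N(v))}$ lie in the sector of half-angle
$\omega_p$. Pairing \eqref{volt} with the nonlinearity therefore bounds a solution
if $|\arg\mu|>\alpha$, and bounds a difference of solutions if
$|\arg\mu|>\alpha+\omega_p$. The size of $p$ relative to $p_*(s)$ plays no role.

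When $|\arg\mu|<\alpha+\omega_p$, we exhibit a self-similar function at which the
linearized equation has a growing mode. In suitable variables the linearization is
complex symmetric, and this turns an approximate eigenfunction into a true one.
The self-similar function is not a solution. However, the kernel of $\V$ is the sum
of a small kernel and a kernel which always produces a free term. For $p>p_*(s)$
this lets us absorb the error into a history of finite norm. The growing mode then
gives further solutions with the same history.

\subsection{Related work}

When $s=\frac12$, even reflection turns the half-space problem into the
Schr\"odinger equation on $\R^{d+1}$ with a nonlinearity supported on a
hyperplane; odd functions of $z$ evolve freely. For the defocusing cubic equation
on the line with a point nonlinearity, which corresponds to $d=0$, $s=\frac12$,
$p=p_*=3$, Harrop-Griffiths, Killip and Vi\c san \cite{HKV} proved large data
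scattering in $L^2$. They pair the Duhamel formula with the nonlinearity, and
\eqref{bound} is an extension of their idea. For the defocusing cubic equation on a
hyperplane, Chen and Huang \cite{CH} prove global well-posedness in $H^1(\R^2)$, and
local well-posedness in all dimensions for data with more than $d/2$ tangential
derivatives. Corollary~D(i) gives global well-posedness and scattering for that
equation in $L^2(\R^{d+1})$, for all $d$ and all powers.

Monotonicity is a classical tool for Hammerstein equations \cite{BG}. Lasiecka and
Triggiani \cite{LT} obtained $L^2$ well-posedness for Schr\"odinger equations with
nonlinear boundary dissipation. The angle $\omega_p$ comes from an inequality of
Liskevich and Perelmuter \cite{LP}, used for the Ginzburg--Landau equation in
\cite{OY}.

The passage from self-similar instability to nonuniqueness follows the program of
Jia and \v Sver\'ak \cite{JS}. It was carried out for forced fluid equations by
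Vishik \cite{Vi} and by Albritton, Bru\'e and Colombo \cite{ABC}. In Theorem~C there
is no external force. We handle the limited smoothness of $N$ with the nonvanishing
functions of Cazenave and Naumkin \cite{CN}. For antilinear eigenvalue problems
attached to complex symmetric operators, see \cite{PGP}.

\subsection{Notation}
\begin{itemize}
\item The Fourier transform on $\R^{d+1}$ is unitary, with kernel
$e^{-i(x\cdot\xi+t\tau)}$. The symbol of $\mathcal L$ is $i\fp$, where
$\fp=\tau+|\xi|^2$.
\item $\langle\cdot,\cdot\rangle$ extends the $L^2$ product and is linear in the
first entry.
\item $\Sigma_\omega=\{\zeta:|\arg\zeta|\le\omega\}\cup\{0\}$, and
$p_\pm=(p\pm1)/2$. Thus $\sin\omega_p=p_-/p_+$.
\item $\one_I$ denotes multiplication by the indicator of a time interval $I$.
\item The real derivative of $N$ is
\begin{equation}\label{DN}
DN(\zeta)w=|\zeta|^{p-1}\bigl(p_+w+p_-\zeta^2|\zeta|^{-2}\,\overline w\bigr).
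\end{equation}
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{S:energy} establishes an energy identity for \eqref{volt}.
Section~\ref{S:global} proves Theorem~B. Section~\ref{S:hist} describes a large
class of free terms, and Section~\ref{S:inst} constructs the growing mode.
Theorem~C and Corollary~D are proved in Section~\ref{S:non}.

\section{The energy identity}\label{S:energy}

In this section we show that every solution belongs to $\E$ and that \eqref{volt}
can be paired with $N(u)$. Let $\E$ and $\E'$ be the spaces of inverse Fourier
transforms of $L^2(|\fp|^s)$ and $L^2(|\fp|^{-s})$, respectively. Since $s<1$, they
are Hilbert spaces of tempered distributions, they contain $\mathscr S$ densely,
and they are dual under $\langle\cdot,\cdot\rangle$. The map $u(t)\mapsto S(-t)u(t)$
identifies them with $\dot H^{\pm s/2}(\R;L^2(\Rd))$, and it turns $\V$ into the
Riemann--Liouville integral. Hence $\V$ has symbol $(i\fp)^{-s}$ and extends to an
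isometry $\E'\to\E$. As $(i\fp)^{-s}=e^{\mp i\alpha}|\fp|^{-s}$ for $\pm\fp>0$,
\begin{equation}\label{sector}
\langle\V F,F\rangle\in\Sigma_\alpha,\qquad
\Re\langle\V F,F\rangle=\cos\alpha\,\|F\|_{\E'}^2 .
\end{equation}
We call $(q,\ell)$ \emph{admissible} if $q>2$, $2\le\ell<\infty$ and
$\frac2q+\frac d\ell=\frac{d+2-2s}2$.

\begin{lemma}\label{L:E}
\begin{enumerate}
\item[(i)] If $(q,\ell)$ is admissible, then $\E\subset L^q_tL^\ell_x$ and
$L^{q'}_tL^{\ell'}_x\subset\E'$ continuously.
\item[(ii)] The operators $\one_I$ are uniformly bounded on $\E$ and $\E'$. For
$F\in\E'$, the map $t\mapsto\one_{(0,t)}F$ is continuous from $[0,\infty]$ to $\E'$.
\item[(iii)] For every compact set $K\subset\R^{d+1}$, restriction
$\E\to L^2(K)$ is compact.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the dispersive estimate, $t^{s-1}S(t):L^{\ell'}\to L^\ell$ has norm at most
$Ct^{-2/q}$. The Hardy--Littlewood--Sobolev inequality and \eqref{sector} give
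$\|F\|_{\E'}\le C\|F\|_{L^{q'}L^{\ell'}}$. The other embedding is the dual one.
Taking $(q,\ell)=(\frac2{1-s},2)$, we see in particular that $L^2$ functions with
bounded time support belong to $\E'$.

(ii) The indicator of a half-line is a bounded multiplier on $H^{\sigma}(\R)$ for
$0\le\sigma<\frac12$ \cite{St}. By scaling and duality it is bounded on
$\dot H^{\pm\sigma}(\R)$. The continuity follows from (i) for $F\in\mathscr S$, and
by density in general.

(iii) The part of $\one_K\V\one_K$ with $t-\tau<\delta$ has norm $O(\delta^s)$ on
$L^2$. The remaining part has a bounded kernel on $K\times K$. Thus
$\one_K\V\one_K$ is compact. By \eqref{sector}, a weakly null sequence in $L^2(K)$
tends to zero in $\E'$. So $L^2(K)\to\E'$ is compact, and so is its adjoint.
\end{proof}

Suppose that $F\in\E'\cap L^{r'}$, $2\le r<\infty$, has bounded time support. Its
mollifications lie in $L^2$ and converge in both norms. Therefore $\V F$ and
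$\one_IF$ do not depend on which of the two spaces is used to define them.

\begin{lemma}\label{L:R}
With $\kappa=2^s\sqrt\pi/\Gamma(1-s)$, we have
$\|\cR U_0\|_\E=\kappa\|U_0\|_{L^2_a}$. The adjoint $\cR^*:\E'\to L^2_a$ satisfies
\begin{equation}\label{RR}
|c_s|^2\,\cR\cR^*=i\overline{c_s}\,\V-ic_s\V^* .
\end{equation}
\end{lemma}

\begin{proof}
Let $U_0^\sharp$ be the Fourier--Hankel transform of $U_0$. This transform is
unitary onto $L^2(\lambda^ad\xi\,d\lambda)$ and diagonalizes $\mathbb S_a(t)$
\cite[Section~7.3]{GS}. The spatial Fourier transform of $\cR U_0(t)$, $t\in\R$, is
\[
\frac{2^s}{\Gamma(1-s)}\int_0^\infty
e^{-it(|\xi|^2+\lambda^2)}U_0^\sharp(\xi,\lambda)\,\lambda^ad\lambda .
\]
The substitution $\fp=-\lambda^2$ and Plancherel's theorem show that
$\kappa^{-1}\cR$ is unitary onto the subspace of $\E$ with spectrum in
$\{\fp\le0\}$. Hence $\cR\cR^*$ has symbol $\kappa^2|\fp|^{-s}\one_{\{\fp<0\}}$. The
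right side of \eqref{RR} has symbol
$2|c_s|\sin(\pi s)|\fp|^{-s}\one_{\{\fp<0\}}$, and $|c_s|\kappa^2=2\sin\pi s$.
\end{proof}

\begin{proposition}[Energy identity]\label{P:energy}
Let $T<\infty$, $2\le r<\infty$, $h\in\E$, $u\in L^r(Q_T)$ and $F\in L^{r'}(Q_T)$.
If $u=h+\V F$ in $Q_T$, then $F\in\E'$, $u=\one_{(0,T)}(h+\V F)\in\E$, and
\begin{equation}\label{energy}
\int_{Q_T}u\overline F-\langle\V F,F\rangle=\langle h,F\rangle .
\end{equation}
\end{proposition}

\begin{proof}
On $\{t<T\}$ we have $u=\one_{(0,\infty)}h+\V F$. Let $\chi_\ve\ge0$ be a smooth
approximate identity on $\R^{d+1}$ with compact support in $\{t>0\}$. Put
\[
h_\ve=\chi_\ve*(\one_{(0,\infty)}h),\qquad F_\ve=\one_{(0,T)}(\chi_\ve*F).
\]
Then $F_\ve\in L^2(Q_T)\subset\E'$ and $F_\ve\to F$ in $L^{r'}$. Convolution with
$\chi_\ve$ commutes with $\V$, and both operators are causal. Hence
$\chi_\ve*u=h_\ve+\V F_\ve$ in $Q_T$. Pairing with $F_\ve$ and using
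\eqref{sector}, we find
\[
\cos\alpha\,\|F_\ve\|_{\E'}^2\le\|u\|_{L^r}\|F\|_{L^{r'}}+C\|h\|_\E\|F_\ve\|_{\E'} .
\]
Thus $F_\ve$ is bounded in $\E'$, so $F\in\E'$ and $F_\ve\rightharpoonup F$ in
$\E'$. Finally $\int u\overline{F_\ve}=\langle h+\V F,F_\ve\rangle$, and
\eqref{energy} follows as $\ve\to0$.
\end{proof}

For a solution we take $r=p+1$ and $F=\mu N(u)$. Lemmas~\ref{L:E} and~\ref{L:R}
then show that \eqref{bulk} defines $U\in C([0,T];L^2_a)$. For smooth sources, the
term of \eqref{bulk} containing $F$ equals
\[
\frac1{\Gamma(s)}\int_0^t(t-\tau)^{s-1}e^{iz^2/(4(t-\tau))}S(t-\tau)F(\tau)\,d\tau
\]
by \cite[Section~9.3]{GS}, and the formula extends to our $F$ by mollification. It
tends to $\V F$ in $L^1((0,T);H^{-d})$ as $z\downarrow0$. With
\cite[Lemma~9.10]{GS} for the free part, this shows that $u$ is the distributional
boundary value of $U$.

\begin{remark}\label{R:classes}
Suppose that $(q,r)$ is admissible, $r=p+1$. The solutions of
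\cite[Definition~9.11]{GS} are the solutions of \eqref{volt} with $u\in L^qL^r$ and
$N(u)\in L^{q'}L^{r'}$. For them $u\overline{N(u)}\in L^1$, so they satisfy
Definition~\ref{D:sol}. Conversely, our solutions lie in $\E\subset L^qL^r$. If
$p\le p_*(s)$, then $q\ge r$, and H\"older's inequality gives
$N(u)\in L^{q'}L^{r'}$. So the two notions agree for $p\le p_*(s)$. In that range,
local well-posedness and uniqueness on every interval follow from
\cite[Theorem~9.12]{GS}.
\end{remark}

\section{Global solutions for large histories}\label{S:global}

We now prove Theorem~B. Both the bound for one solution and the bound for a
difference come from the following lemma.

\begin{lemma}\label{L:cone}
Let $\omega\ge0$ and $|\arg\mu|>\alpha+\omega$. In Proposition~\ref{P:energy},
assume that $\int u\overline F\in\overline\mu\,\Sigma_\omega$. Then
\[
\|u\|_\E^2+\|F\|_{\E'}^2+\Bigl|\int_{Q_T}u\overline F\Bigr|
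\le C(s,\omega,\arg\mu)\,\|h\|_\E^2 .
\]
\end{lemma}

\begin{proof}
The closed cones $\overline\mu\,\Sigma_\omega$ and $\Sigma_\alpha$ meet only at
$0$. Hence $|\zeta_1|+|\zeta_2|\le C|\zeta_1-\zeta_2|$ for $\zeta_1$ in the first
and $\zeta_2$ in the second. By \eqref{sector} and \eqref{energy},
$|\int u\overline F|+\|F\|_{\E'}^2\le C\|h\|_\E\|F\|_{\E'}$. This bounds the last two
terms. The first is bounded because $u=\one_{(0,T)}(h+\V F)$.
\end{proof}

We also need a strict form of the inequality of \cite{LP}.

\begin{lemma}\label{L:LP}
If $\zeta_1\ne\zeta_2$, then
$(\zeta_1-\zeta_2)\overline{(N(\zeta_1)-N(\zeta_2))}$ lies in the interior of
$\Sigma_{\omega_p}$.
\end{lemma}

\begin{proof}
Put $w=\zeta_1-\zeta_2$ and $\zeta(\tau)=\tau+\zeta_2/w$. By \eqref{DN}, the
conjugate of the given number is
\[
|w|^{p+1}\int_0^1|\zeta(\tau)|^{p-1}
\Bigl(p_++p_-\frac{\zeta(\tau)^2}{|\zeta(\tau)|^2}\Bigr)d\tau .
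\]
The circle with center $p_+$ and radius $p_-$ lies in the convex cone
$\Sigma_{\omega_p}$ and touches its boundary at two nonreal points. The expression
in parentheses equals each of these points for at most one $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $r=p+1$. By Lemma~\ref{L:R}, $\|b\|_\E=\kappa\|u_0\|_{\Hs}$.

\smallskip\noindent\underline{Step 1}: \emph{bounds and scattering.}
Let $u$ be a global solution and $F=\mu N(u)$. Since
$u\overline F=\overline\mu|u|^r$, Lemma~\ref{L:cone} applies on every $Q_T$ with
$\omega=0$. Letting $T\to\infty$ gives \eqref{bound} and
$\|F\|_{\E'}\le C\|u_0\|_{\Hs}$. By Lemma~\ref{L:E}(ii), $\one_{(0,t)}F\to F$ in
$\E'$. Thus $u$ scatters, and \eqref{energy} holds with $T=\infty$.

\smallskip\noindent\underline{Step 2}: \emph{existence.}
The function $N_j(\zeta)=\min\{|\zeta|,j\}^{p-1}\zeta$ is globally Lipschitz. On
$L^2(Q_\infty,e^{-2\lambda t}dx\,dt)$ the operator $\V$ has norm at most
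$\lambda^{-s}$, and $b$ belongs to this space by Lemma~\ref{L:E}(i). For large
$\lambda$, the contraction principle gives a solution of $u_j=b+\mu\V N_j(u_j)$.
Lemma~\ref{L:cone}, with exponent $2$ and $\omega=0$, yields
\[
\|u_j\|_\E^2+|\mu|\int_{Q_\infty}\min\{|u_j|,j\}^{p-1}|u_j|^2\le C\|b\|_\E^2 .
\]
The integrand dominates $|N_j(u_j)|^{r'}$. By Lemma~\ref{L:E}(iii), a subsequence of
$u_j$ converges to some $u$ in $L^2_{\rm loc}$ and almost everywhere. Fatou's lemma
gives $u\in L^r(Q_\infty)$. The functions $N_j(u_j)$ are bounded in $L^{r'}$ and
converge to $N(u)$ almost everywhere, hence weakly. Passing to the limit, we see
that $u$ is a global solution. This proves (i).

\smallskip\noindent\underline{Step 3}: \emph{differences.}
Let $u,\tilde u$ be solutions on $(0,T)$, and put $w=u-\tilde u$ and
$G=\mu(N(u)-N(\tilde u))$. Then $w=b-\tilde b+\V G$. If $w\ne0$, Lemma~\ref{L:LP}
places $\int w\overline G$ in the interior of $\overline\mu\,\Sigma_{\omega_p}$.
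Lemma~\ref{L:cone} with $\omega=\omega_p$, together with \eqref{bulk}, now gives
(iii).

If $b=\tilde b$, then $\int w\overline G=\langle\V G,G\rangle\in\Sigma_\alpha$ by
\eqref{energy}. When $|\arg\mu|\ge\alpha+\omega_p$, the cone $\Sigma_\alpha$ misses
the interior of $\overline\mu\,\Sigma_{\omega_p}$, so $w=0$. When $p\le p_*(s)$,
uniqueness was noted in Remark~\ref{R:classes}.

\smallskip\noindent\underline{Step 4}: \emph{continuity.}
Assume \eqref{range}, and let $u_0^{(j)}\to u_0$ in $\Hs$. Denote the free terms by
$b_j$, the solutions by $u_j$, and put $F_j=\mu N(u_j)$. By Step~1 and the argument
of Step~2, every subsequence has a further subsequence converging almost everywhere
to a solution with history $u_0$, that is, to $u$. Along it $F_j\rightharpoonup F$
in $\E'$, so $\langle b_j,F_j\rangle\to\langle b,F\rangle$ and
\[
\langle\V F_j,F_j\rangle=\langle\V F,F\rangle+\langle\V(F_j-F),F_j-F\rangle+o(1).
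\]
The Brezis--Lieb lemma \cite{BL} gives
$\|u_j\|_{L^r}^r=\|u\|_{L^r}^r+\|u_j-u\|_{L^r}^r+o(1)$. Subtracting the identities
\eqref{energy} for $u_j$ and $u$, we obtain
\[
\overline\mu\,\|u_j-u\|_{L^r}^r-\langle\V(F_j-F),F_j-F\rangle\longrightarrow0 .
\]
The two terms lie in closed cones which meet only at $0$, so both tend to zero.
Hence $u_j\to u$ in $L^r(Q_\infty)$ and in $\E$. This proves (ii).
\end{proof}

\section{The free terms generated by histories}\label{S:hist}

For Theorem~C we need to recognize certain functions as free terms. We use the
class
\[
\A=\Bigl\{k(\theta)=\int_0^\infty e^{i\nu\theta}\psi(\nu)\,d\nu\ :\
\psi\in C_c^\infty(0,\infty)\Bigr\}\subset\mathscr S(\R).
\]
For an integer $J\ge1$, put
$\|k\|_J=\int_0^\infty|k(\theta)|(\theta+\theta^{-1})^Jd\theta$.

\begin{lemma}\label{L:A}
The class $\A$ is dense in $L^2((0,\infty),\theta^sd\theta)$. Moreover, if
$k\in L^1([0,\infty))$ has bounded support and is smooth near $0$, then
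$\inf_{k'\in\A}\|k-k'\|_J=0$.
\end{lemma}

\begin{proof}
Suppose that $(1+\theta)^{-M}g\in L^1(0,\infty)$ for some $M$, and that
$\int_0^\infty kg=0$ for all $k\in\A$. The function
$\int_0^\infty e^{i\nu\theta}g(\theta)d\theta$ is holomorphic for $\Im\nu>0$, and its
distributional boundary value vanishes on $(0,\infty)$. It is therefore zero
\cite[Theorem~3.1.15]{Ho}, so $g=0$. By duality, $\A$ is dense in
$L^2(\theta^sd\theta)$ and in $L^1((1+\theta^2)^Jd\theta)$.

The class $\A$ is invariant under multiplication by polynomials and contains a
function which does not vanish at $0$. Hence some $k_0\in\A$ has the same Taylor
polynomial of degree $J$ at $0$ as $k$. Approximate $\theta^{-J}(k-k_0)$ by
$k_1\in\A$ in $L^1((1+\theta^2)^Jd\theta)$, and take $k'=k_0+\theta^Jk_1$.
\end{proof}

\begin{proposition}\label{P:free}
The isometry $\mathcal P_s:\Hs\to L^2_a$ is onto. If $k\in\A$ and
\[
\int_0^\infty\tau^{(s-1)/2}\|F(\tau)\|_{L^2}\,d\tau<\infty,
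\]
then there is a history in $\Hs$ whose free term, for $t>0$, is
\begin{equation}\label{freeform}
t^{s-1}\int_0^\infty k(\tau/t)\,S(t-\tau)F(\tau)\,d\tau .
\end{equation}
\end{proposition}

\begin{proof}
In \eqref{lift} take $u_0(\cdot,-\sigma)=h(\sigma)S(-\sigma)g$, with
$g\in\mathscr S(\Rd)$ and $h\in C_c^\infty(0,\infty)$. The substitution
$\nu=1/\sigma$ shows that the range of $\mathcal P_s$ contains
$g(x)z^{2s}k(z^2/4)$ for every $k\in\A$. With $\theta=z^2/4$, the measure
$z^{4s+a}dz$ is a multiple of $\theta^sd\theta$. By Lemma~\ref{L:A} the range is
dense. It is also closed.

Next, the boundary value of the kernel of $\mathbb S_a(t)$
\cite[Section~9.3]{GS} gives, for $t>0$, $g\in L^2$ and
$\Psi\in C_c^\infty(0,\infty)$,
\[
\cR(g\otimes\Psi)(t)=c\,t^{s-1}
\Bigl(\int_0^\infty e^{iz^2/(4t)}\Psi(z)z^adz\Bigr)S(t)g,\qquad c=c(s)\ne0 .
\]
Let $\psi$ correspond to $k$, and put
$\Psi_\tau(z)=(2c\tau)^{-1}z^{1-a}\psi(z^2/(4\tau))$. Then
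\[
\cR(g\otimes\Psi_\tau)(t)=t^{s-1}k(\tau/t)S(t)g,\qquad
\|\Psi_\tau\|_{L^2(z^adz)}=C_k\,\tau^{(s-1)/2}.
\]
Thus $U_0=\int_0^\infty(S(-\tau)F(\tau))\otimes\Psi_\tau\,d\tau$ converges in
$L^2_a$, and $\cR U_0$ equals \eqref{freeform} for $t>0$. The required history is
$\mathcal P_s^{-1}U_0$.
\end{proof}

\section{Instability in self-similar variables}\label{S:inst}

In this section and in the proof of Theorem~C we assume $p>p_*(s)$ and
$|\arg\mu|<\alpha+\omega_p$. Set
\[
\gamma=\frac s{p-1},\qquad \epsilon_0=\frac{d+2-2s}4-\gamma .
\]
The assumption $p>p_*(s)$ says exactly that $\epsilon_0>0$.

\subsection{A space of profiles}

We use a variant of the space in \cite{CN}. Fix an integer
$n>\frac d2\max\{1,\frac1{p-1}\}$, and put $m=2(n+d)$ and
$\varrho(y)=\langle y\rangle^{-n}$. Let $Z\subset H^m(\Rd)$ be the Banach space with
norm
\[
\|f\|_Z=\sum_{|\beta|<d}\|\langle y\rangle^n\partial^\beta f\|_{L^\infty}+[f],\qquad
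[f]=\sum_{d\le|\beta|\le m}
\|\langle y\rangle^{\min\{n,m-|\beta|\}}\partial^\beta f\|_{L^2}.
\]
It contains every smooth $f$ with
$|\partial^\beta f|\le C_\beta\langle y\rangle^{-n-|\beta|}$ for all $\beta$. The
embedding $H^d\subset L^\infty$ gives
\begin{equation}\label{sob}
|\partial^\beta f|\le C[f]\,\varrho,\qquad d\le|\beta|\le m/2 .
\end{equation}

\begin{lemma}\label{L:Z}
\begin{enumerate}
\item[(i)] The norm of $S(t)$ on $Z$ is bounded by a polynomial in $|t|$.
\item[(ii)] If $|f|\ge c\varrho$ and $\|f\|_Z\le c^{-1}$, then for $j=0,1,2$,
\[
\|D^jN(f)[g_1,\dots,g_j]\|_Z\le C(c)\,\|g_1\|_Z\cdots\|g_j\|_Z .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The seminorm $[f]$ is equivalent to the sum of
$\|y^\nu\partial^\beta f\|_{L^2}$ over $|\nu|\le n$, $|\beta|\ge d$,
$|\nu|+|\beta|\le m$. The identity $yS(t)=S(t)(y-2it\nabla)$ therefore gives
$[S(t)f]\le C\langle t\rangle^n[f]$. By \eqref{sob} this controls the weighted
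supremum norms of orders $d$ and $d+1$. The lower orders follow by descending
induction from
$\partial^\beta S(t)f=\partial^\beta f+i\int_0^t\Delta\partial^\beta S(\tau)f\,d\tau$.

(ii) A derivative $\partial^\beta$, $|\beta|\le m$, produces terms
$D^lN(f)[\partial^{\beta_1}h_1,\dots,\partial^{\beta_l}h_l]$ with
$\sum\beta_i=\beta$. Here each of $g_1,\dots,g_j$ occurs once among the $h_i$, and
the other $h_i$ equal $f$. We have $|D^lN(f)|\le C\varrho^{p-l}$, and at most one
$|\beta_i|$ exceeds $m/2$. Normalize $\|g_i\|_Z=1$. If no $|\beta_i|$ exceeds $m/2$,
the term is $O(\varrho^p)$, and $\langle y\rangle^n\varrho^p\in L^2\cap L^\infty$.
Otherwise it is $O(|\partial^{\beta_i}h_i|)$ with $d<|\beta_i|\le|\beta|$, and its
weighted $L^2$ norm is bounded by $C[h_i]$.
\end{proof}

Functions of $t$ with values in $Z$ are taken to be measurable into $L^2$, and
suprema in $t$ are essential. Their integrals are estimated in $Z$ by Minkowski's
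inequality.

Given $\Omega\in\R$, we say that $u$ has \emph{profile} $f$ if
\[
u(x,t)=t^{-\gamma+i\Omega}f(x/\sqrt t,t).
\]
Since $p\gamma=\gamma+s$, the function $t^sN(u)$ then has profile $N(f)$. Define
\[
G_\theta g=\theta^{-\gamma-s+i\Omega}S(1-\theta)\bigl[g(\cdot/\sqrt\theta)\bigr],
\qquad
\T_kg(t)=\int_0^\infty k(\theta)\,G_\theta g(\theta t)\,d\theta .
\]
If $t^sF$ has profile $g$, the substitution $\tau=\theta t$ shows that
\eqref{freeform} has profile $\T_kg$. In particular $\V F$ has profile $\T_{k_s}g$,
where
\[
k_s(\theta)=\Gamma(s)^{-1}(1-\theta)^{s-1}\one_{[0,1)}(\theta).
\]
By Lemma~\ref{L:Z}(i) there is an integer $J\ge1$, independent of $\Omega$, such
that
\begin{equation}\label{G}
\|G_\theta\|_{Z\to Z}+\|G_\theta\|_{L^2\to L^2}\le C(\theta+\theta^{-1})^J .
\end{equation}
Consequently $\sup_t\|\T_kg(t)\|_Z\le C\|k\|_J\sup_t\|g(t)\|_Z$.

\subsection{The growing mode}

Let $B$ be the unit ball of $\Rd$. For $0\le V\in C_c^\infty(B)$, consider the
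real-linear operator
\begin{equation}\label{M}
\M g=\mu V\bigl(p_+g+p_-e^{i|y|^2/4}\,\overline g\bigr).
\end{equation}
By \eqref{DN}, it is the derivative of $\mu N$ at $V^{1/(p-1)}e^{i|y|^2/8}$. It maps
$H^m(B)$ boundedly into $Z$. For $0<\theta<1$ put
\[
\K(\theta)g=k_s(\theta)\,(G_\theta\M g)|_B .
\]
The kernel of $G_\theta$ is smooth in $(y,y',\theta)$ for $0<\theta<1$. Hence
$\K(\theta)$ maps $L^2(B)$ into $H^{m+1}(B)$, continuously in $\theta$, and is
compact on $H^m(B)$. By \eqref{G},
\begin{equation}\label{Kint}
\int_0^1\theta^J\|\K(\theta)\|\,d\theta<\infty
\end{equation}
for the operator norms of both $L^2(B)$ and $H^m(B)$.

\begin{proposition}\label{P:mode}
There exist $\Omega\in\R$, $0\le V\in C_c^\infty(B)$, $\lambda_*>J$ and
$g\in Z\setminus\{0\}$ such that $w_*(t)=t^{\lambda_*}g$ satisfies
$w_*=\T_{k_s}\M w_*$.
\end{proposition}

\begin{proof}
We must solve
\begin{equation}\label{eig}
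g=\int_0^1k_s(\theta)\theta^{\lambda_*}G_\theta\M g\,d\theta .
\end{equation}

\noindent\underline{Step 1}: \emph{a symmetric form of the equation.}
Write
\[
G_\theta=\theta^{d/4-\gamma-s+i\Omega}\,e^{i|y|^2/8}\,O_\theta\,e^{-i|y|^2/8}.
\]
The operator $O_\theta$ is unitary on $L^2$ and tends strongly to $I$ as
$\theta\to1$. Its kernel
\[
\frac{\theta^{d/4}}{(4\pi i(1-\theta))^{d/2}}
\exp\Bigl(i\,\frac{(1+\theta)(|y|^2+|y'|^2)-4\sqrt\theta\,y\cdot y'}{8(1-\theta)}\Bigr)
\]
is symmetric in $(y,y')$. Put
\[
\zeta=\lambda_*+\frac d4-\gamma-s+i\Omega,\qquad
\Lambda_\zeta=\int_0^1k_s(\theta)\theta^\zeta O_\theta\,d\theta,\qquad
Ph=p_+h+p_-\overline h .
\]
With $g=e^{i|y|^2/8}g_1$, equation \eqref{eig} becomes $g_1=\mu\Lambda_\zeta VPg_1$.

Fix a real $v\in C_c^\infty(B)$ with $v=1$ on $\frac12B$, and look for $V=Av^2$ with
$A>0$. The operator $K=\mu v\Lambda_\zeta v$ is compact on $L^2$. It satisfies
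$K^*=\mathcal CK\mathcal C$, where $\mathcal C$ is complex conjugation. Since
$P^{-1}h=p^{-1}(p_+h-p_-\overline h)$, it suffices to find $h\ne0$ with
\begin{equation}\label{anti}
(p_+-pAK)h=p_-\overline h .
\end{equation}
Indeed, $g_1=\mu A\Lambda_\zeta vh$ then satisfies $vg_1=AKh=P^{-1}h\ne0$. Hence
$vPg_1=h$ and $g_1=\mu\Lambda_\zeta VPg_1$.

\smallskip\noindent\underline{Step 2}: \emph{an approximate solution.}
Since $|\arg\mu|<\alpha+\omega_p$, there is $\vartheta\in(-\frac\pi2,\frac\pi2)$
with $|\arg\mu-s\vartheta|<\omega_p$. The ray through $\mu e^{-is\vartheta}$ then
meets the open disc with center $p_+$ and radius $p_-$. So for some $A_0>0$,
\[
|p_+-pA_0\mu e^{-is\vartheta}|<p_- .
\]
Take $\zeta=Re^{i\vartheta}$ and substitute $\theta=1-\sigma/R$. As
$|\theta^\zeta|\le e^{-\sigma\cos\vartheta}$, dominated convergence gives the strong
limit
\[
R^s\Lambda_\zeta\longrightarrow
\frac1{\Gamma(s)}\int_0^\infty\sigma^{s-1}e^{-\sigma e^{i\vartheta}}d\sigma\cdot I
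=e^{-is\vartheta}I\qquad(R\to\infty).
\]
Let $h_0$ be a unit vector supported in $\frac12B$. Fix $R$ so large that
$\lambda_*>J$ and $\|(p_+-pA_0R^sK)h_0\|<p_-$. This fixes $\lambda_*$ and $\Omega$.

\smallskip\noindent\underline{Step 3}: \emph{an exact solution.}
The function $A\mapsto\inf_{\|h\|=1}\|(p_+-pAK)h\|$ is continuous. It equals $p_+$
at $A=0$ and is less than $p_-$ at $A=A_0R^s$. Choose $A>0$ at which it equals
$p_-$, and put $L=\mathcal C(p_+-pAK)$. By the symmetry of $K$,
\[
L^2=(p_+-pAK)^*(p_+-pAK).
\]
This is a compact perturbation of $p_+^2I$, and the bottom of its spectrum is
$p_-^2<p_+^2$. Hence $L^2h_1=p_-^2h_1$ for some $h_1\ne0$. If $Lh_1+p_-h_1\ne0$, this
vector solves $Lh=p_-h$. Otherwise $h=ih_1$ does, because $L$ is antilinear. This is
\eqref{anti}, so \eqref{eig} has a nonzero solution $g\in L^2$.

\smallskip\noindent\underline{Step 4}: \emph{regularity.}
Split $\int_0^1\theta^{\lambda_*}\K(\theta)d\theta=K_1+K_2$, where $K_2$ is the
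integral over $[\delta,1-\delta]$. For small $\delta$, \eqref{Kint} shows that $K_1$
has norm less than $1$ on both $L^2(B)$ and $H^m(B)$. Also $K_2$ maps $L^2(B)$ into
$H^m(B)$. Thus $g|_B=(I-K_1)^{-1}K_2(g|_B)\in H^m(B)$, and then $g\in Z$ by
\eqref{eig} and \eqref{G}.
\end{proof}

\subsection{The linearized equation}

Fix $\Omega,V,\lambda_*,w_*$ as in Proposition~\ref{P:mode}. Let $Z_\lambda$ be the
space with norm $\sup_{0<t<1}t^{-\lambda}\|w(t)\|_Z$. By \eqref{G}, $\T_{k_s}$ is
bounded on $Z_\lambda$ for $\lambda\ge J$.

We use the operator-valued Wiener lemma of Bochner and Phillips \cite{BP}; see also
\cite[Section~0]{Pr}. Let $\mathfrak B$ be a complex unital Banach algebra and
$\mathbf k\in L^1(\R;\mathfrak B)$. If
$1-\int e^{-i\xi\sigma}\mathbf k(\sigma)d\sigma$ is invertible for every $\xi\in\R$,
then $\delta_0-\mathbf k$ has a convolution inverse in
$\delta_0+L^1(\R;\mathfrak B)$.

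\begin{lemma}\label{L:right}
For some $\lambda\in(J,\lambda_*)$, the operator $I-\T_{k_s}\M$ has a bounded
real-linear right inverse $\mathcal G$ on $Z_\lambda$.
\end{lemma}

\begin{proof}
Regard $H^m(B)$ as a real Hilbert space and complexify it. On the complexification,
$\widehat\K(z)=\int_0^1\theta^z\K(\theta)d\theta$ is a holomorphic family of compact
operators for $\Re z>J$. Its norm tends to zero as $z\to+\infty$. By the analytic
Fredholm theorem, $I-\widehat\K(z)$ is invertible outside a countable set. Choose
$\lambda\in(J,\lambda_*)$ so that the line $\Re z=\lambda$ avoids this set.

We first work on $0<t<\infty$. For a Banach space $Y$, let $Y^\lambda$ be the space
of $w$ with $t^{-\lambda}w\in L^\infty((0,\infty);Y)$. Let
$\mathbf r:Z^\lambda\to H^m(B)^\lambda$ be restriction, and let
$\mathbf t=\T_{k_s}\M:H^m(B)^\lambda\to Z^\lambda$. Acting on $t^{-\lambda}w$, in the
variable $\log t$, the operator $\mathbf{rt}$ is convolution with
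$e^{-(\lambda+1)\sigma}\K(e^{-\sigma})\one_{\{\sigma>0\}}$. This kernel is
integrable, and its Fourier transform is $\widehat\K(\lambda+i\xi)$. By the Wiener
lemma, the complexification of $I-\mathbf{rt}$ is invertible, and hence so is
$I-\mathbf{rt}$. Then $I+\mathbf t(I-\mathbf{rt})^{-1}\mathbf r$ inverts
$I-\mathbf{tr}$ on $Z^\lambda$.

To define $\mathcal G$, extend by zero to $t\ge1$, apply this inverse, and restrict
to $(0,1)$. The result is a right inverse because $\T_{k_s}$ is causal.
\end{proof}

\section{Nonuniqueness}\label{S:non}

We first show that a nonvanishing self-similar function is close to a solution
which comes from a history. This is where $\epsilon_0>0$ is used.

\begin{proposition}\label{P:back}
Let $W$ be smooth, nowhere zero, and equal to a multiple of $\varrho$ outside a
compact set. For every $\delta>0$ there are a history in $\Hs$, whose free term has
profile $f_0$, and a function $f$ such that
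\begin{equation}\label{back}
f=f_0+\mu\T_{k_s}N(f)\quad\text{on }(0,1),\qquad
\sup_{0<t<1}\|f(t)-W\|_Z\le\delta .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $t^sF$ has a profile $g$ which is bounded in $L^2$ and vanishes for
$t>2$. Then $\tau^{(s-1)/2}\|F(\tau)\|_{L^2}\le C\tau^{\epsilon_0-1}$, which is
integrable on $(0,2)$. In particular $\T_{k_s}g$ converges in $L^2$. By
Proposition~\ref{P:free}, $\T_kg$ is the profile of a free term for every
$k\in\A$.

Decreasing $\delta$, we may assume by Lemma~\ref{L:Z}(ii) that $N$ is bounded and
Lipschitz on the closed ball of radius $\delta$ about $W$ in $Z$. Since $\Delta W$
and $y\cdot\nabla W$ lie in $Z$, we have $G_\theta W\to W$ in $Z$ as $\theta\to1$.
Choose $0\le k\in C_c^\infty(\frac12,2)$ with integral $1$, supported so close to
$1$ that $\|\int k(\theta)G_\theta W\,d\theta-W\|_Z\le\delta/4$. For $0<t<1$ this
integral equals $\T_k(\one_{(0,2)}W)(t)$. By Lemma~\ref{L:A} and \eqref{G}, there is
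$k'\in\A$ such that
\[
\sup_{0<t<1}\|\T_{k'}(\one_{(0,2)}W)(t)-W\|_Z\le\delta/2 .
\]
By Lemma~\ref{L:A} again, choose $k''\in\A$ with $\|k_s-k''\|_J$ so small that
\[
f\longmapsto\T_{k'}(\one_{(0,2)}W)+\mu\T_{k_s-k''}\bigl(\one_{(0,1)}N(f)\bigr)
\]
is a contraction of the set $\{\sup_{0<t<1}\|f(t)-W\|_Z\le\delta\}$ into itself. Its
fixed point satisfies \eqref{back} with
\[
f_0=\T_{k'}(\one_{(0,2)}W)-\mu\T_{k''}\bigl(\one_{(0,1)}N(f)\bigr).
\]
By the first paragraph, $f_0$ is the profile of a free term.
\end{proof}

\begin{proof}[Proof of Theorem C]
\underline{Step 1}: \emph{a family of profiles.}
Fix a real $\varphi\in C_c^\infty(\Rd)$ with $\varphi=|y|^2/8$ on $B$. For $\eta>0$
let
\[
W=(V+\eta\varrho^{p-1})^{1/(p-1)}e^{i\varphi}.
\]
By \eqref{DN} and \eqref{M}, $\mu DN(W)=\M+\eta\mu\,DN(\varrho e^{i\varphi})$. For
small $\delta>0$, take $f$ and $f_0$ from Proposition~\ref{P:back}, and put
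\[
\mathcal N(w)=\mu\bigl(N(f+w)-N(f)\bigr)-\M w .
\]
If $\|w\|_{Z_\lambda}\le\delta$, then $\|f(t)+w(t)-W\|_Z\le2\delta$ on $(0,1)$.
Lemma~\ref{L:Z}(ii) gives
\[
\|\mu DN(f(t)+w(t))-\M\|_{Z\to Z}\le C\eta+C_\eta\delta .
\]
The operator $\mathcal G\T_{k_s}$ does not depend on $\eta$ or $\delta$. Choose
first $\eta$ and then $\delta$ so small that $\mathcal G\T_{k_s}\mathcal N$ has
Lipschitz constant at most $\frac12$ on the ball $\|w\|_{Z_\lambda}\le\delta$. We have
$\mathcal N(0)=0$, and $w_*\in Z_\lambda$ because $\lambda<\lambda_*$. So for every
real $c$ with $\|cw_*\|_{Z_\lambda}\le\delta/2$, the ball contains a solution of
\[
w_c=cw_*+\mathcal G\T_{k_s}\mathcal N(w_c).
\]
This equation recovers $c$ from $w_c$, so the $w_c$ are distinct. Applying
$I-\T_{k_s}\M$ gives $w_c=\mu\T_{k_s}(N(f+w_c)-N(f))$. With \eqref{back} we obtain
\[
f+w_c=f_0+\mu\T_{k_s}N(f+w_c)\quad\text{on }(0,1).
\]
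Thus the functions $u_c$ with profiles $f+w_c$ satisfy \eqref{volt}, all with the
same history.

\smallskip\noindent\underline{Step 2}: \emph{integrability.}
Let $r=p+1$. We have $|u_c(x,t)|\le Ct^{-\gamma}\varrho(x/\sqrt t)$, and therefore
\[
\|u_c(t)\|_{L^r}^r\le Ct^{d/2-r\gamma}=Ct^{2\epsilon_0-1}.
\]
Hence $u_c$ is a solution on $(0,1)$. If $(q,r)$ is admissible, the same bound reads
$\|u_c(t)\|_{L^r}\le Ct^{\epsilon_0-1/q}$ and
$\|N(u_c(t))\|_{L^{r'}}\le Ct^{\epsilon_0-1/q'}$. So $u_c$ is then a solution in the
sense of \cite[Definition~9.11]{GS}.

\smallskip\noindent\underline{Step 3}: \emph{immediate separation and smallness.}
Suppose that $u_c=u_{c'}$ on $(0,T)$. Both functions are bounded in
$L^2\cap L^\infty$ for $T<t<1$, so
\[
\|(u_c-u_{c'})(t)\|_{L^2}\le
C_T\int_T^t(t-\tau)^{s-1}\|(u_c-u_{c'})(\tau)\|_{L^2}\,d\tau .
\]
Iteration gives $u_c=u_{c'}$ on $(0,1)$, and so $c=c'$.

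Finally, if $u$ is a solution on $(0,1)$ with lifted history $U_0$, then
$R^{2\gamma}u(Rx,R^2t)$ is a solution on $(0,R^{-2})$ with lifted history
$R^{2\gamma}U_0(Rx,Rz)$. The norm of the latter is
$R^{-2\epsilon_0}\|U_0\|_{L^2_a}$, which tends to zero as $R\to\infty$.
\end{proof}

Theorem~A follows from Remark~\ref{R:classes} and Theorems~B and~C.

\begin{proof}[Proof of Corollary D]
(i) Here $|\arg\mu|=\pi-\alpha>\alpha$, and the second condition in \eqref{range}
reads $\omega_p\le\pi-\pi s$. This always holds if $s\le\frac12$. If $s>\frac12$, it
means $\frac{p-1}{p+1}\le\sin\pi s$. Now apply Theorems~B and~C.

(ii) Here $\arg\mu=\alpha$, so Theorem~C applies for $p>p_*(s)$. Let $p<p_*(s)$, let
$u$ be a solution on $(0,T)$, and put $F=\mu N(u)$. Expanding \eqref{bulk} and using
\eqref{RR} and \eqref{energy}, we get
\[
\|U(T)\|_{L^2_a}^2-\|u_0\|_{\Hs}^2
=2\Re\bigl(i\overline{c_s}\,\langle b+\V F,F\rangle\bigr)
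=2\Im(c_s\mu)\int_{Q_T}|u|^{p+1}=0 .
\]
For $t>T$ we have $\V^*F=0$, so \eqref{RR} gives
$(b+\V F)(t)=(\cR U(T))(t-T)$. Continuing $u$ beyond $T$ therefore amounts to solving
\eqref{volt} with the history $\mathcal P_s^{-1}U(T)$, which exists by
Proposition~\ref{P:free}. By \cite[Theorem~A(i)]{GS} this can be done for a time
depending only on the conserved norm. Iteration gives a global solution.
\end{proof}

\end{document}
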